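\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LS}{\leqslant}
\newcommand{\GS}{\geqslant}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\step}[1]{\medskip\textbf{Step~#1.}}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\RE}{Re}
\numberwithin{equation}{section}

\title[Mullins-Sekerka beyond leading order]
{Sharp Convergence to the Half-Space for Mullins-Sekerka Beyond Leading Order}
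\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal constants in the relaxation of a nearly flat interface under the Mullins-Sekerka evolution. Let $E$, $D$, and $H$ be the energy, dissipation, and squared distance, and let $\epsilon=(E^2D)^{1/6}$ be small. For solutions in the plane, assumed to exist, Shi, M.G.\ Westdickenberg, and M.\ Westdickenberg bounded $tE(t)/H_0$ by $1/(4e)+O((\epsilon\log\epsilon)^2)$. We construct the solutions and show that the best constant is $\frac1{4e}(1+\gamma\epsilon^4+O(\epsilon^6))$ with an \emph{explicit} $\gamma>0$. We obtain the same precision for the dissipation, where the known leading constants were not optimal. The constants of the linearized flow thus fail for the nonlinear flow in $\R^2$. In $\R^3$ they fail at eighth order in the size of the data, and in $\R^n$ with $n\GS4$ they hold \emph{exactly} for small data.
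\end{abstract}

\maketitle

\section{Introduction}

In the Mullins-Sekerka model \cite{MS}, a hypersurface $\Gamma\subset\R^n$ separates two phases. It is moved by the flux of the function that is harmonic off $\Gamma$ and equals the mean curvature on $\Gamma$. The resulting evolution is a nonlocal gradient flow of the area, and it arises as a limit of the Cahn-Hilliard equation \cite{Pego,ABC}. Compact interfaces that start near a sphere converge exponentially fast \cite{Chen,ES}. For unbounded graphs in the plane, local well-posedness was proved in \cite{EMM}. Such interfaces relax only algebraically. The rates were established in \cite{COW,OSW}, and the constant in front of the rate was first studied in \cite{SWW}. That constant is the subject of this paper.

\subsection{The HED Method and the Optimal Constants}

Denote by $E$ the excess area, by $D$ its dissipation, and by $H$ the intrinsic squared distance to the flat interface from \cite{SWW}; the definitions are recalled in Subsection~\ref{S:MODEL}. The HED method \cite{OW}, which goes back to Br\'ezis' estimates for convex gradient flows \cite{Br}, derives decay from differential and interpolation inequalities among these quantities. In the plane, Chugreeva, Otto, and M.G.\ Westdickenberg \cite{COW} used it with an extrinsic distance to obtain the rates $t^{-1}$ for $E$ and $t^{-2}$ for $D$ when the scale invariant quantity
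\[
  \epsilon\coloneqq(E^2D)^{1/6}
\]
is initially small. Under the same smallness condition, and assuming that a global solution exists, Shi, M.G.\ Westdickenberg, and M.\ Westdickenberg \cite{SWW} proved that $E$ is convex in time, that $H\LS(1+C\epsilon_0^2)H_0$, and that
\begin{equation}\label{E:SWW}
\begin{gathered}
  E\LS\Big(\frac1{4e}+C(\epsilon_0\log\epsilon_0)^2\Big)\frac{H_0}{t},
  \\
  D\LS\frac{E_0}{t},\qquad
  D\LS\Big(\frac1{e}+C(\epsilon_0\log\epsilon_0)^2\Big)\frac{H_0}{t^2}.
\end{gathered}
\end{equation}

The benchmark is the linearized flow $\partial_t\hat h=-2|\xi|^3\hat h$. It satisfies
\begin{equation}\label{E:THETA}
  E(t)\LS\frac{1+\theta}{4e}\,\frac{H_0}{t},\qquad
  D(t)\LS\frac{1+\theta}{e}\,\frac{E_0}{t},\qquad
  D(t)\LS\frac{1+\theta}{e^2}\,\frac{H_0}{t^2}
\end{equation}
with $\theta=0$, and these constants are optimal. So \eqref{E:SWW} loses a factor $e$ in both bounds on $D$. One would like to remove this loss and to know whether the nonlinear flow satisfies \eqref{E:THETA} with $\theta=0$. In the plane it does not, and we compute by how much it fails. Let
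\begin{equation}\label{E:BETA}
\begin{gathered}
  \beta_{01}\coloneqq\frac38-\frac{13}{16e},\qquad
  \beta_{12}\coloneqq\frac{13}{16}-\frac{13}{8e},\qquad
  \beta_{02}\coloneqq\frac38-\frac{13}{8e^2},
  \\
  \gamma_{ij}\coloneqq\frac{2^{5/3}\beta_{ij}^2}{27(j-i)}.
\end{gathered}
\end{equation}
All three $\beta_{ij}$ are positive.

\begin{theorem}[Convergence rates in the plane]\label{T:PLANE}
Let $n=2$. There are universal constants $\epsilon',C>0$ such that the following holds. Let $\Gamma_0$ be the graph of a function $h_0$ with
\[
  \|h_0'\|_{L^\infty}\LS1,\qquad H_0,E_0,D_0<\infty,\qquad\epsilon_0\LS\epsilon'.
\]
Then there is a unique global solution in the sense of Definition~\ref{D:SOL}. Its energy is convex in time, $\epsilon(t)\LS\epsilon_0$, and for all $t>0$
\begin{align}
  H(t)&\LS(1+C\epsilon_0^6)H_0,\label{E:H}\\
  E(t)&\LS\frac1{4e}\big(1+\gamma_{01}\epsilon_0^4+C\epsilon_0^6\big)\frac{H_0}{t},\label{E:01}\\
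  D(t)&\LS\frac1{e}\big(1+\gamma_{12}\epsilon_0^4+C\epsilon_0^6\big)\frac{E_0}{t},\label{E:12}\\
  D(t)&\LS\frac1{e^2}\big(1+\gamma_{02}\epsilon_0^4+C\epsilon_0^6\big)\frac{H_0}{t^2}.\label{E:02}
\end{align}
The coefficients $\gamma_{ij}$ are optimal. For each of \eqref{E:01}--\eqref{E:02} and each prescribed value of $\epsilon_0\in(0,\epsilon']$, there are a solution and a time at which the reverse inequality holds with $-C$ in place of $C$.
\end{theorem}

The exponent in \eqref{E:H} is optimal as well.

\begin{proposition}\label{P:NONMON}
For $n=2$ there are a constant $c>0$ and solutions with arbitrarily small $\epsilon_0>0$ such that $H(1)\GS(1+c\epsilon_0^6)H_0$.
\end{proposition}

Our second theorem covers every dimension $n=d+1\GS2$. It uses the space $X$ of Notation~\ref{N:SPACES} and the scale invariant quantities
\[
  a(h)\coloneqq\int_{\R^d}|\xi||\hat h(\xi)|\,d\xi,\qquad
  \delta(h)\coloneqq a(h)+\|h\|_{\dot H^{1+d/2}}.
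\]
In the plane $a_0\LS\delta_0\lesssim\epsilon_0$ (Lemma~\ref{L:DATA}), while a long wave train can have $a_0$ small and $\epsilon_0$ arbitrarily large.

\begin{theorem}[Convergence rates in all dimensions]\label{T:ALL}
For every $n\GS2$ there are $a_*,c,C>0$ such that the following holds for $h_0\in X$.
\begin{enumerate}
\item[(i)] If $a_0\LS a_*$, then there is a unique global solution. The quantities $a$, $E$, and $D$ are nonincreasing, $E$ is convex in time, $H(t)\LS(1+Ca_0^2)H_0$, and \eqref{E:THETA} holds with $\theta=Ca_0^2$. Moreover,
\[
  H(t)+tE(t)+t^2D(t)\to0\quad\text{as }t\to\infty.
\]
No inequality in \eqref{E:THETA} holds with a fixed $\theta<0$ for all data with small $\delta_0$.
\item[(ii)] If $n=3$ and $\delta_0\LS a_*$, then \eqref{E:THETA} holds with $\theta=C\delta_0^8$. With $\theta=c\delta_0^8$, each of the three inequalities fails for some data with arbitrarily small $\delta_0$.
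\item[(iii)] If $n\GS4$ and $\delta_0\LS a_*$, then \eqref{E:THETA} holds with $\theta=0$.
\end{enumerate}
\end{theorem}

In low dimensions the linear bounds can fail only briefly.

\begin{corollary}\label{C:WINDOW}
Let $n\in\{2,3\}$ and $\delta_0\LS a_*$. Each inequality in \eqref{E:THETA} holds with $\theta=0$ for all $t$ outside a single interval of the form $[t_*,(1+C\delta_0^{2d})t_*]$.
\end{corollary}

The theorems are proved in Subsection~\ref{S:OPTIMAL}, except for \eqref{E:H}, which is proved in Subsection~\ref{S:DIST}. All results concern small data. In \eqref{E:H} and in Theorem~\ref{T:ALL}(ii) we identify the optimal exponent but not its coefficient.

\begin{remark}[Mechanism]
We do not use the HED method, because $H$, $E$, and $D$ alone do not record the shape of the near-extremizers. These are wave packets whose frequencies lie near one sphere. A packet of size $\delta$ and relative bandwidth $\nu$ loses a fraction $\nu^2$ of the optimal linear constant. The nonlinearity slows its decay, which gains a fraction $\delta^2\nu$ for $n=2$, up to $\delta^2\nu^{3/2}$ for $n=3$, and at most $\delta^2\nu^2$ for $n\GS4$. Optimizing in $\nu$ gives the three regimes. In the plane, the bounds are attained to the stated order by packets with a $\sech$ envelope.
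\end{remark}

\begin{remark}[Related techniques]
Power series in the Wiener algebra are a standard tool for the Muskat problem \cite{CCGS,GGS}; see \cite{CHN} for results with surface tension in larger critical spaces. Our fixed point norm is of the type used in \cite{LL}, and Lemma~\ref{L:SMOOTH} is an elementary case of weighted maximal regularity \cite{PS}. Envelopes and their anisotropic scaling are classical in pattern formation \cite{NW}. The dependence on the dimension enters through an inequality of Fern\'andez, Jeanjean, Mandel, and Mari\c{s} \cite{FJMM}, who found a similar dichotomy for ground states of a fourth-order Schr\"odinger equation.
\end{remark}

\begin{notation}[Function spaces, constants]\label{N:SPACES}
We write $f(x)=\int\hat f(\xi)e^{ix\cdot\xi}\,d\xi$, so that $\widehat{fg}=\hat f*\hat g$, and
\[
  \Lambda\coloneqq|\nabla|,\qquad
  \|f\|_s\coloneqq\|\Lambda^sf\|_{L^2(\R^d)},\qquad
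  \|f\|_A\coloneqq\|\hat f\|_{L^1}.
\]
Thus $a(h)=\|\nabla h\|_A$. The space $X$ consists of the real functions with $\|h\|_{-1/2}+\|h\|_{5/2}+a(h)<\infty$. The $L^2$ pairing is $\langle\cdot,\cdot\rangle$, and the subscript $0$ on a function or functional marks its initial value. Constants, including those in $\lesssim$, $\sim$, and $O(\cdot)$, depend only on $n$. ``Small'' means below a threshold depending only on $n$.
\end{notation}

\subsection{Model formulation}\label{S:MODEL}

Let $\Gamma$ be the graph of a Lipschitz function $h\colon\R^d\to\R$. For $w\in\dot H^{-1/2}$, let $\mathcal U\in\dot H^1(\R^n)$ be the potential of the charge $w(x)\,dx$ placed on $\Gamma$, that is,
\[
  \int_{\R^n}\nabla\mathcal U\cdot\nabla\phi=\int_{\R^d}w(x)\phi(x,h(x))\,dx\quad\text{for all test functions }\phi.
\]
The single layer potential is $S_hw\coloneqq\mathcal U(\cdot,h(\cdot))$, taken modulo constants. The change of variables $(x,z)\mapsto(x,z-h(x))$ shows that $S_h\colon\dot H^{-1/2}\to\dot H^{1/2}$ is a symmetric isomorphism that depends continuously on $\nabla h\in L^\infty$. It also shows that $\langle w,S_hw\rangle\sim\|w\|_{-1/2}^2$ if $|\nabla h|\LS1$. The Mullins-Sekerka evolution reads
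\begin{equation}\label{E:MS}
  S_h\partial_th=\kappa(h)\coloneqq\DIV\frac{\nabla h}{\sqrt{1+|\nabla h|^2}},
\end{equation}
and the squared distance, energy, and dissipation are
\[
  H\coloneqq\langle h,S_hh\rangle,\qquad
  E\coloneqq\int\big(\sqrt{1+|\nabla h|^2}-1\big)\,dx,\qquad
  D\coloneqq\langle\kappa,S_h^{-1}\kappa\rangle.
\]
These are the quantities of \cite{SWW} in graph coordinates. Indeed, their $H$ is the Dirichlet energy of the potential of the charge $x_2\nu_2\,d\mathcal H^1\lfloor\Gamma=-h\,dx$, where $\nu_2$ is the vertical component of the downward normal.

\begin{definition}[Solution]\label{D:SOL}
A global solution is a function $h\in L^\infty_{\rm loc}([0,\infty);X)$ with $\partial_th\in L^\infty_{\rm loc}([0,\infty);\dot H^{-1/2})$ and $\nabla h\in C([0,\infty);A)$ that satisfies \eqref{E:MS} for a.e.\ $t$.
\end{definition}

For $n\LS3$ the continuity of $\nabla h$ follows from the other conditions by interpolation. The solutions considered in \cite{SWW} are shown there to be graphs of small slope with $\epsilon(t)\LS\epsilon_0$, and their $H$, $E$, and $D$ are locally bounded. By Lemma~\ref{L:DATA} they are solutions in the above sense, so Theorem~\ref{T:PLANE} applies to them.

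\section{The Linear Evolution}\label{S:LIN}

For $\sigma\in\{-\frac12,1,\frac32\}$ and $T\in(0,\infty]$, let
\[
  [f]_\sigma^2\coloneqq\int_0^Tt^{(1-2\sigma)/3}\big(\|f(t)\|_0^2+t^{4/3}\|f(t)\|_2^2\big)\,dt.
\]

\begin{lemma}[Smoothing]\label{L:SMOOTH}
Let $w(t)=\int_0^te^{-2(t-\tau)\Lambda^3}\Lambda f(\tau)\,d\tau$ and $-\frac12\LS s\LS\frac52$. Then
\[
  [\Lambda^2w]_\sigma+\sup_{0<t\LS T}t^{(s-\sigma)/3}\|w(t)\|_s\lesssim[f]_\sigma,
  \qquad\int_0^T\|w\|_1^2\,dt\lesssim[f]_{-1/2}^2.
\]
If $T=\infty$ and $[f]_\sigma<\infty$, then $t^{(s-\sigma)/3}\|w(t)\|_s\to0$ as $t\to\infty$. For $s\GS\sigma$, the same statements hold for $w=e^{-2t\Lambda^3}w_0$, with $\|w_0\|_\sigma$ in place of $[f]_\sigma$.
\end{lemma}

\begin{proof}
Fix $\xi$ and put $W(t)\coloneqq t^{(1-2\sigma)/3}(1+t^{4/3}|\xi|^4)$. Since $|1-2\sigma|<3$, splitting the integral at $t/2$ gives
\[
  \int_0^te^{-2(t-\tau)|\xi|^3}\frac{d\tau}{W(\tau)}\lesssim\frac{\min\{t,|\xi|^{-3}\}}{W(t)}.
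\]
By the Cauchy-Schwarz inequality,
\[
  |\hat w(t)|^2\lesssim\frac{|\xi|^2\min\{t,|\xi|^{-3}\}}{W(t)}I(t),\qquad
  I(t)\coloneqq\int_0^te^{-2(t-\tau)|\xi|^3}W|\hat f|^2\,d\tau.
\]
Therefore
\[
  W|\xi|^4|\hat w|^2\lesssim|\xi|^3I,\qquad
  t^{2(s-\sigma)/3}|\xi|^{2s}|\hat w|^2\lesssim I,
\]
and also $|\xi|^2|\hat w|^2\lesssim|\xi|^3I$ if $\sigma=-\frac12$. Both $\sup_tI$ and $|\xi|^3\int_0^TI\,dt$ are at most $\int_0^TW|\hat f|^2\,dt$. Integration in $\xi$ gives the estimates. The limit follows by dominated convergence, since $I(t)\to0$ for a.e.\ $\xi$. For $e^{-2t\Lambda^3}w_0$, all claims follow directly from Plancherel's theorem.
\end{proof}

To treat the three inequalities in \eqref{E:THETA} together, we set
\[
  (P_0,P_1,P_2)\coloneqq(2H,2E,D/2),\qquad(s_0,s_1,s_2)\coloneqq(-\tfrac12,1,\tfrac52).
\]
The quadratic part of $P_l$ will turn out to be $\|h\|_{s_l}^2$. Fix $0\LS i<j\LS2$ and let $p\coloneqq j-i$. Then \eqref{E:THETA} says that $P_j(t)\LS(1+\theta)(p/(4et))^pP_i(0)$. This statement is invariant under the scaling $h\mapsto L^{-1}h(L^3t,Lx)$, and so are \eqref{E:MS}, $a$, $\delta$, and (for $n=2$) $\epsilon$. It therefore suffices to consider the time $t=T\coloneqq p/4$ and to bound the \emph{excess}
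\[
  J\coloneqq e^pP_j(h(T))-P_i(h_0)
\]
by $\theta P_i(h_0)$. From now on let $\sigma\coloneqq s_i$, unless stated otherwise. For the linearized problem, $-J$ equals the \emph{loss}
\[
  \LL(h_0)\coloneqq\|h_0\|_\sigma^2-e^p\|e^{-2T\Lambda^3}h_0\|_{s_j}^2
  =\big\|(1-\chi(\Lambda))^{1/2}h_0\big\|_\sigma^2,
\]
where $\chi(z)\coloneqq(z^3e^{1-z^3})^p$ satisfies $1-\chi(z)\sim\min\{1,(z-1)^2\}$ for $z\GS0$.

Split $h_0=g_0+r_0$, where $\hat g_0$ is the restriction of $\hat h_0$ to $\BB\coloneqq\{||\xi|-1|\LS\frac14\}$. Let $b$ be the function with $\hat b=|\hat g_0|$, and set
\[
  m\coloneqq\|h_0\|_\sigma,\qquad\rho_0\coloneqq\|r_0\|_\sigma,\qquad
  y\coloneqq\|(\Lambda-1)g_0\|_0,\qquad\lambda\coloneqq\|b\|_{L^4}.
\]
Then
\begin{equation}\label{E:LOSS}
  \LL(h_0)=\LL(g_0)+\LL(r_0),\qquad\LL(g_0)\sim y^2,\qquad\LL(r_0)\sim\rho_0^2.
\end{equation}

We use two known inequalities. The first is a case of \cite[Theorem~1.1]{FJMM}, which for $d\GS2$ rests on the Tomas-Stein theorem. It states that
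\[
  \|f\|_{L^4}^4\lesssim\|f\|_0^{4-\alpha}\|(\Lambda^d-1)f\|_0^\alpha
  \quad\text{for }f\in H^d(\R^d),\qquad\alpha\coloneqq\min\{2,\tfrac{d+1}2\}.
\]
Applied to $b$, it gives
\begin{equation}\label{E:ST}
  \lambda^4\lesssim\begin{cases}m^3y&\text{if }d=1,\\ m^{5/2}y^{3/2}&\text{if }d=2,\\ m^2y^2&\text{if }d\GS3.\end{cases}
\end{equation}
The second is the inequality of Sz.-Nagy \cite{Nagy}, with equality for $f=\sech$:
\begin{equation}\label{E:NAGY}
  \|f\|_{L^4}^4\LS3^{-1/2}\|f\|_0^3\|f'\|_0\qquad\text{for }f\in H^1(\R;\mathbb C).
\end{equation}

\section{Harmonic Analysis on the Graph}\label{S:HA}

Define $f^\sharp$ by $\widehat{f^\sharp}=|\hat f|$, and write $f\preceq g$ if $|\hat f|\LS\hat g$. This relation is preserved by products and by powers of $\Lambda$. It implies $\|f\|_s\LS\|g\|_s$ and $\|f\|_A\LS\|g\|_A$, and we have $|\int f_1\cdots f_k|\LS\int f_1^\sharp\cdots f_k^\sharp$. The letter $Z$ denotes a series $\sum_{l\GS0}C^lU^l$ with $\hat U\GS0$ and $\|U\|_A$ small. Multiplication by $Z$ has norm at most $2$ on $A$ and on every Lebesgue space.

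In this section $h\in X$, the number $a=a(h)$ is small, and $u\coloneqq\Lambda h^\sharp$. For $\xi_1,\dots,\xi_k\in\R^d$ we write $|\xi|_1\coloneqq\sum_l|\xi_l|$.

\subsection{The Single Layer Potential}

\begin{lemma}\label{L:SLP}
We have $2S_h=\Lambda^{-1}-R_h$, where $R_h=\sum_{k=2,4,\dots}R_h^{(k)}$ and
\[
  \widehat{R^{(k)}_hw}(\zeta)=\int_{\xi_1+\dots+\xi_k+\eta=\zeta}\mathsf r_k(\xi,\eta)\,\hat h(\xi_1)\cdots\hat h(\xi_k)\,\hat w(\eta).
\]
The symbols satisfy
\begin{gather}
  |\mathsf r_k(\xi,\eta)|\LS C^k\frac{|\xi_1|\cdots|\xi_k|}{|\xi|_1+|\eta|},\label{E:RK}\\
  \mathsf r_2(\xi,\eta)=\tfrac12\big(|\eta+\xi_1|+|\eta+\xi_2|-|\eta|-|\zeta|\big).\label{E:R2}
\end{gather}
\end{lemma}

\begin{proof}
We use the method of rotations \cite{CZ}. Suppose first that $\hat h,\hat w\in C_c^\infty(\R^d\setminus\{0\})$. The fundamental solution $\Phi$ of $-\Delta$ on $\R^d\times\R$ satisfies
\[
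  \Phi(x,z)-\Phi(x,0)=-\frac{|x|^{1-d}}{|\mathbb S^d|}\Psi\Big(\frac z{|x|}\Big),
\]
where
\[
  \Psi(z)\coloneqq\int_0^z\frac{\tau\,d\tau}{(1+\tau^2)^{(d+1)/2}}=\sum_{k=2,4,\dots}\psi_kz^k\quad\text{for }|z|<1.
\]
Here $\psi_2=\frac12$. Since $2S_0=\Lambda^{-1}$, polar coordinates give
\[
  R_hw(x)=\frac1{|\mathbb S^d|}\int_{\mathbb S^{d-1}}\int_\R\Psi\Big(\int_0^1\omega\cdot\nabla h(x+\vartheta\tau\omega)\,d\vartheta\Big)w(x+\tau\omega)\,d\tau\,d\omega.
\]
Expand $\Psi$, insert the Fourier representations of $h$ and $w$, and integrate in $\tau$. The result is
\[
  \mathsf r_k=\frac{2\pi\psi_k}{|\mathbb S^d|}\int_{\mathbb S^{d-1}}\Pi(\omega\cdot\eta)\prod_{l=1}^k(i\omega\cdot\xi_l)\,d\omega,
\]
where $\Pi$ is the probability density of $-\sum_l\vartheta_l\,\omega\cdot\xi_l$ for $\vartheta$ uniformly distributed in $[0,1]^k$.

Being a convolution of uniform densities, $\Pi$ satisfies $|\omega\cdot\xi_l|\,\Pi\LS1$ for each $l$. Choosing $l$ with $|\xi_l|$ largest, we bound the integrand by $k\prod_l|\xi_l|/|\xi|_1$. The integrand vanishes unless $|\omega\cdot\eta|\LS|\xi|_1$, and the set of such $\omega$ has measure $\lesssim\min\{1,|\xi|_1/|\eta|\}$. This proves \eqref{E:RK}. For $k=2$,
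\[
  2(\omega\cdot\xi_1)(\omega\cdot\xi_2)\Pi(\omega\cdot\eta)
  =|\omega\cdot\zeta|-|\omega\cdot(\eta+\xi_1)|-|\omega\cdot(\eta+\xi_2)|+|\omega\cdot\eta|.
\]
Since $\int_{\mathbb S^{d-1}}|\omega\cdot\eta|\,d\omega=|\mathbb S^d||\eta|/\pi$, we obtain \eqref{E:R2}.

Finally, \eqref{E:RK} and $|\zeta|\LS|\xi|_1+|\eta|$ imply
\begin{equation}\label{E:RBOUND}
  \Lambda^{1/2}R_h\Lambda^{1/2}w\preceq CZu^2w^\sharp.
\end{equation}
The same bound in multilinear form shows that the series defines an analytic map from a neighborhood of $\{h\in X\colon a(h)\LS a\}$ into the bounded operators $\dot H^{-1/2}\to\dot H^{1/2}$. The general case follows by density.
\end{proof}

If $\dot R^{(k)}$ is the derivative of $R_h^{(k)}$ with respect to $h$ in the direction $v$, then \eqref{E:RK} also gives
\begin{equation}\label{E:RDOT}
  \dot R^{(k)}w\preceq C^ku^{k-1}v^\sharp w^\sharp.
\end{equation}

\subsection{Static Estimates}

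By \eqref{E:RBOUND} we can invert $S_h$ with a Neumann series. Equation \eqref{E:MS} becomes
\begin{equation}\label{E:EQ}
  \partial_th+2\Lambda^3h=\Lambda G(h),
\end{equation}
where
\[
  G(h)\coloneqq2K(h)+2\sum_{l\GS1}(R_h\Lambda)^l\kappa(h),\qquad K(h)\coloneqq\kappa(h)-\Delta h.
\]
The cubic parts are
\begin{equation}\label{E:CUBIC}
  K_3(h)=-\tfrac12\DIV(|\nabla h|^2\nabla h),\qquad G_3(h)=2K_3(h)-2R_h^{(2)}\Lambda^3h.
\end{equation}

\begin{lemma}\label{L:TAME}
Let $F\in\{G,K\}$ and $0\LS s\LS4$. Then
\begin{equation}\label{E:F1}
  \Lambda^sF(h)\preceq CZu^2\Lambda^{s+2}h^\sharp,\qquad F(h)-F_3(h)\preceq CZu^4\Lambda^2h^\sharp.
\end{equation}
In particular, $\|F(h)\|_s\lesssim a^2\|h\|_{s+2}$. If $U\coloneqq\Lambda g^\sharp+\Lambda r^\sharp$ is small in $A$, then
\begin{equation}\label{E:F2}
  \Lambda^s\big(F(g+r)-F(g)\big)\preceq CZ\big(U^2\Lambda^{s+2}r^\sharp+U\,\Lambda r^\sharp\,\Lambda^{s+2}g^\sharp\big).
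\end{equation}
\end{lemma}

\begin{proof}
The part of $\kappa$ of degree $k$ is a multilinear Fourier multiplier with symbol at most $|\xi|_1\prod_l|\xi_l|$. By \eqref{E:RK}, applying $R_h^{(k)}\Lambda$ multiplies a symbol by at most $C^k$ times the product of the moduli of the $k$ new frequencies. There are at most $2^k$ ways to write $k$ as an ordered sum. Hence $F=\sum_{k=3,5,\dots}F_k$, where the symbol of $F_k$ is at most $C^k|\xi|_1\prod_l|\xi_l|$. Now \eqref{E:F1} follows from $|\xi|_1^{s+1}\LS k^s\sum_l|\xi_l|^{s+1}$. For \eqref{E:F2}, consider the term in which $\xi_l$ carries the extra weight, and expand $\prod(\hat g+\hat r)-\prod\hat g$. Either the $l$th factor is $\hat r$, or it is $\hat g$ and some other factor is $\hat r$.
\end{proof}

With $\Theta(z)\coloneqq2\sqrt{1+|z|^2}-2-|z|^2=-\frac14|z|^4+O(|z|^6)$, the definitions give
\begin{equation}\label{E:P}
\begin{aligned}
  P_0&=\|h\|_{-1/2}^2-\langle h,R_hh\rangle,\\
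  P_1&=\|h\|_1^2+\int\Theta(\nabla h)\,dx,\\
  P_2&=\|h\|_{5/2}^2-\tfrac12\langle\Lambda^3h,G+2K\rangle+\tfrac12\langle\Lambda G,K\rangle.
\end{aligned}
\end{equation}
For the last line we used $D=\langle-2\Lambda^3h+\Lambda G,-\Lambda^2h+K\rangle$. We write $P_l^{(4)}$ for the quartic part of $P_l$. By \eqref{E:RBOUND} and Lemma~\ref{L:TAME}, the $P_l$ are analytic on $X$ where $a$ is small, and
\begin{equation}\label{E:PQUAD}
  P_l(h)=\big(1+O(a^2)\big)\|h\|_{s_l}^2.
\end{equation}

The next lemma connects the hypotheses of the two theorems. It does not assume that $h\in X$ or that $a$ is small, and it is proved in Appendix~\ref{A:PROOF}.

\begin{lemma}\label{L:DATA}
Let $n=2$, $\|h'\|_{L^\infty}\LS1$, and $H,E,D<\infty$. If $\epsilon$ is small, then $h\in X$, $\|h\|_{s_l}^2\sim P_l$ for $l=0,1,2$, and $\delta(h)\lesssim\epsilon$.
\end{lemma}

\section{Mullins-Sekerka Evolution}

\subsection{Gradient Flow Structure}

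The following result is also proved in Appendix~\ref{A:PROOF}.

\begin{proposition}[Well-posedness]\label{P:WP}
If $h_0\in X$ and $a_0$ is small, then there is a unique global solution. It satisfies
\[
  h\in C([0,\infty);X)\cap L^2((0,\infty);\dot H^2\cap\dot H^4)\cap W^{1,1}_{\rm loc}((0,\infty);X),
\]
the function $t\mapsto a(h(t))$ is nonincreasing, and
\begin{equation}\label{E:DUHAMEL}
  h(t)=e^{-2t\Lambda^3}h_0+w(t),\qquad w(t)\coloneqq\int_0^te^{-2(t-\tau)\Lambda^3}\Lambda G(h(\tau))\,d\tau.
\end{equation}
\end{proposition}

In the rest of this section, $h$ is such a solution and $v\coloneqq\partial_th$. The chain rule applies to $H$, $E$, and $D$ for a.e.\ $t$.

\begin{lemma}[Dissipation]\label{L:DISS}
We have $\dot E=-D$ and $\dot D\LS0$.
\end{lemma}

\begin{proof}
First, $\dot E=-\langle\kappa,v\rangle=-D$. Differentiating $D=\langle\kappa,S_h^{-1}\kappa\rangle$ gives
\[
  \dot D=2\langle v,\dot\kappa\rangle+\tfrac12\langle v,\dot Rv\rangle.
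\]
Since the slope is small, the first term is at most $-\|v\|_1^2$. By \eqref{E:EQ} and Lemma~\ref{L:TAME} we have $\|v\|_1\GS\|h\|_4$. For the second term we use \eqref{E:RDOT}, Young's convolution inequality, \eqref{E:F1}, and H\"older's inequality:
\[
  |\langle v,\dot Rv\rangle|\lesssim a\|\hat v\|_{L^{3/2}}^3\lesssim a\big\||\xi|^3\hat h\big\|_{L^{3/2}}^3\lesssim a^2\|h\|_4^2.\qedhere
\]
\end{proof}

\subsection{The Leading Order}

For the moment let $\sigma\in\{-\frac12,1,\frac32\}$ be arbitrary. On a finite time interval, $[\Lambda^2h]_\sigma$ is finite by Proposition~\ref{P:WP}. Lemmas~\ref{L:SMOOTH} and~\ref{L:TAME} give
\[
  [G(h)]_\sigma\lesssim a_0^2[\Lambda^2h]_\sigma,\qquad[\Lambda^2h]_\sigma\lesssim\|h_0\|_\sigma+[G(h)]_\sigma.
\]
Absorbing, we obtain on all of $(0,\infty)$, for $-\frac12\LS s\LS\frac52$,
\begin{equation}\label{E:GLOBAL}
  [\Lambda^2h]_\sigma\lesssim\|h_0\|_\sigma,\qquad
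  [G(h)]_\sigma+\sup_{t>0}t^{(s-\sigma)/3}\|w(t)\|_s\lesssim a_0^2\|h_0\|_\sigma.
\end{equation}
We return to $\sigma=s_i$. Together with \eqref{E:PQUAD}, the estimate \eqref{E:GLOBAL} yields
\begin{equation}\label{E:ROUGH}
  J=-\LL(h_0)+O(a_0^2m^2).
\end{equation}

\subsection{Expansion of the Excess}

We now identify the nonlinear contribution to $J$. Let $g(t)\coloneqq e^{-2t\Lambda^3}g_0$, and define the quartic form
\[
  \QQ(g_0)\coloneqq2e^p\int_0^T\big\langle\Lambda^{2s_j+1}g(2T-t),G_3(g(t))\big\rangle\,dt+e^pP_j^{(4)}(g(T))-P_i^{(4)}(g_0).
\]
By \eqref{E:R2}, \eqref{E:CUBIC}, and \eqref{E:P}, its symbol is bounded and Lipschitz on $\BB^4$. In particular, $|\QQ(g_0)|\lesssim\lambda^4$.

\begin{proposition}[Expansion]\label{P:EXP}
Suppose that $a_0+\|h_0\|_{3/2}+m\LS\delta$ for a small number $\delta$. Then
\begin{equation}\label{E:EXP}
  J=-\LL(h_0)+\QQ(g_0)+O\big(\delta\lambda^2\rho_0+\delta^2\rho_0^2+\delta^2\lambda^4\big).
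\end{equation}
Consequently,
\begin{equation}\label{E:UPPER}
  J\LS-\LL(g_0)-\tfrac12\LL(r_0)+\QQ(g_0)+C\delta^2\lambda^4.
\end{equation}
\end{proposition}

\begin{proof}
The second claim follows from the first by \eqref{E:LOSS} and Young's inequality. To prove the first, put $r\coloneqq h-g$ and $q\coloneqq\Lambda r^\sharp$. Every power of $\Lambda$ that we apply to $g(t)$ gives a function $\preceq Cb$. By Bernstein's inequality and the monotonicity of $a$,
\[
  \|b\|_A=b(0)\lesssim\min\{\lambda,\delta\},\qquad\|b^2\|_0=\lambda^2,\qquad\|q\|_A\LS2\delta.
\]
For $F\in\{G,K\}$, Lemma~\ref{L:TAME} gives $\Lambda^sF(g)\preceq CZb^3$, $F(g)-F_3(g)\preceq CZb^5$, and
\[
  \Lambda^s\big(F(h)-F(g)\big)\preceq CZ\big((b+q)^2\Lambda^{s+1}q+(b+q)qb\big).
\]
Therefore
\begin{equation}\label{E:FH}
  \|F(h)\|_s\lesssim\delta\lambda^2+\delta^2\big(\|r\|_1+\|r\|_{s+2}\big).
\end{equation}
If $\phi\preceq Cb$, then also
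\begin{equation}\label{E:TEST}
  |\langle\phi,F(h)-F_3(g)\rangle|\lesssim\delta\lambda^2\big(\|r\|_1+\|r\|_2\big)+\delta\|b\|_A\|r\|_1\|r\|_2+\delta^2\lambda^4.
\end{equation}
Here the middle term comes from $bq^2\Lambda q$; every other term contains $b^2$.

\step1 We bound the remainder $r$. All time integrals are over $[0,T]$, where $T\LS\frac12$. Let
\[
  \rho^2\coloneqq\rho_0^2+[\Lambda^2r]_{-1/2}^2+\int_0^T\|r\|_1^2\,dt+\|r(T)\|_1^2+\|r(T)\|_{5/2}^2<\infty.
\]
We have $r=e^{-2t\Lambda^3}r_0+w$. By Lemma~\ref{L:SMOOTH}, the first summand contributes $O(\rho_0)$ to $\rho$ for both $\sigma=-\frac12$ and $\sigma=1$, and the second contributes $O([G(h)]_{-1/2})$. By \eqref{E:FH}, $[G(h)]_{-1/2}\lesssim\delta\lambda^2+\delta^2\rho$. Absorbing, we get
\begin{equation}\label{E:RHO}
  \rho\lesssim\rho_0+\delta\lambda^2,\qquad\|w(T)\|_{s_j}\lesssim\delta\lambda^2+\delta^2\rho.
\end{equation}
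Moreover, $[\Lambda^2r]_{3/2}\lesssim\delta$ by \eqref{E:GLOBAL} and Lemma~\ref{L:SMOOTH}. The Cauchy-Schwarz inequality gives
\begin{equation}\label{E:RINT}
  \int_0^T\|r\|_2\,dt\lesssim\rho,\qquad
  \int_0^T\|r\|_2^2\,dt\LS[\Lambda^2r]_{-1/2}[\Lambda^2r]_{3/2}\lesssim\rho\delta.
\end{equation}
In view of \eqref{E:RHO}, it suffices to prove \eqref{E:EXP} with the error
\[
  \RR\coloneqq\delta\lambda^2\rho+\delta^2\rho^2+\delta^2\lambda^4.
\]
Note that $\delta^{3/2}\lambda\rho^{3/2}\LS\RR$, since it is the geometric mean of the first two terms.

\step2 We expand the quadratic part of $P_j(h(T))$. By \eqref{E:DUHAMEL} and \eqref{E:RHO},
\[
  \|h(T)\|_{s_j}^2=\|e^{-2T\Lambda^3}h_0\|_{s_j}^2+2\int_0^T\big\langle\Lambda^{2s_j+1}g(2T-t),G(h(t))\big\rangle\,dt+O(\RR).
\]
By \eqref{E:TEST} and \eqref{E:RINT}, replacing $G(h)$ with $G_3(g)$ costs at most
\[
  C\big(\delta\lambda^2\rho+\delta\lambda\rho(\rho\delta)^{1/2}+\delta^2\lambda^4\big)\lesssim\RR.
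\]

\step3 It remains to show that
\[
  P_l(h)-\|h\|_{s_l}^2=P_l^{(4)}(g)+O(\RR)
\]
for $l=i$ at time $0$ and for $l=j$ at time $T$. We use \eqref{E:P}.

For $l=1$ we have $\|r\|_1\LS\rho$ at the relevant time. The claim follows from the pointwise bound $|\Theta(z+z')+\frac14|z|^4|\lesssim|z|^3|z'|+|z'|^4+|z|^6$.

For $l=2$ the time is $T$, and $\|r\|_1+\|r\|_2+\|r\|_{5/2}\lesssim\rho$. By \eqref{E:FH}, $\|F(h)\|_{1/2}\lesssim\delta\lambda^2+\delta^2\rho$. Hence $\langle\Lambda G,K\rangle$ and $\langle\Lambda^3r,G+2K\rangle$ are $O(\RR)$. To the remaining term we apply \eqref{E:TEST} with $\phi=\Lambda^3g$ and use $\|b\|_A\lesssim\delta$.

For $l=0$ the time is $0$ and $\sigma=-\frac12$. Thus $\|r\|_{-1/2}\LS\rho$ and $\|r\|_{1/2}^2\LS\rho\delta$. We write
\[
  \langle h,R_hh\rangle=\langle r,R_hr\rangle+2\langle r,R_hg\rangle+\langle g,(R_h-R_g)g\rangle+\langle g,R_gg\rangle.
\]
The first term is $O(\delta^2\rho^2)$ by \eqref{E:RBOUND}. The last is $\langle g,R_g^{(2)}g\rangle+O(\delta^2\lambda^4)$ by \eqref{E:RK}.

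For the second term we use $|\zeta|^{1/2}|\xi_1|^{1/2}\LS|\xi|_1+|\eta|$ in \eqref{E:RK} and obtain
\[
  \Lambda^{1/2}R_hg\preceq CZ(b+\Lambda^{1/2}r^\sharp)(b+q)b.
\]
Hence $\|R_hg\|_{1/2}\lesssim\delta\lambda^2+\delta\lambda(\rho\delta)^{1/2}$, and $\langle r,R_hg\rangle=O(\RR)$.

In the third term, at least one frequency, say $\xi_1$, belongs to $r$. Since $\eta,\zeta\in\BB$, we have $|\xi_1|^{1/2}\LS2+\sum_{l'\GS2}|\xi_{l'}|^{1/2}$. With $U=\Lambda g^\sharp+\Lambda r^\sharp=\Lambda h^\sharp$, the bound \eqref{E:RK} gives
\begin{align*}
  |\langle g,(R_h-R_g)g\rangle|&\lesssim\int Zb^2\,(\Lambda^{-1/2}r^\sharp)(U+\Lambda^{1/2}U)\,dx\\
  &\lesssim\lambda^2\rho\big(\|h_0\|_1+\|h_0\|_{3/2}\big)\lesssim\delta\lambda^2\rho.
\end{align*}
Steps 2 and 3 together prove \eqref{E:EXP}.
\end{proof}

On wave packets the form $\QQ$ can be computed.

\begin{lemma}[Wave packets]\label{L:PACKET}
Let $g_0=\RE(Be^{ix_1})$, where $\hat B$ is supported in $\{|\eta|\LS\frac14\}$. Then
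\[
  \QQ(g_0)=\tfrac12\beta_{ij}\|B\|_{L^4}^4+O\big(\|B\|_A^2\|B\|_0\|\nabla B\|_0\big).
\]
\end{lemma}

\begin{proof}
The four frequencies in $\QQ(g_0)$ have the form $\pm e_1+\eta_l$ with $|\eta_l|\LS\frac14$. They sum to zero, so each sign occurs twice. Since the symbol is Lipschitz, evaluating it at $\eta_l=0$ produces the stated error. What remains is a multiple of $\|B\|_{L^4}^4$. The factor is obtained by evaluating $\QQ$ at $f=\cos x_1$, with spatial integrals replaced by averages $\langle\cdot,\cdot\rangle_{\rm av}$.

By \eqref{E:R2}, $R_f^{(2)}f=f\Lambda(f^2)-\frac12\Lambda(f^3)-\frac12f^2\Lambda f$. Together with \eqref{E:CUBIC}, this gives
\begin{gather*}
  \langle f,R_f^{(2)}f\rangle_{\rm av}=\tfrac14-\tfrac38=-\tfrac18,\qquad
  \langle f,K_3(f)\rangle_{\rm av}=\tfrac3{16},\\
  \langle f,G_3(f)\rangle_{\rm av}=\tfrac38+\tfrac14=\tfrac58.
\end{gather*}
By \eqref{E:P}, the average of $P_l^{(4)}(f)$ is $\frac12\pi_l$, where $(\pi_0,\pi_1,\pi_2)=(\frac14,-\frac3{16},-1)$. Since $e^{-2t\Lambda^3}f=e^{-2t}f$ and $4T=p$, the factor equals
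\[
  \frac54\int_0^Te^{-4t}\,dt+\frac{e^{-p}\pi_j-\pi_i}2=\frac12\Big(\frac58(1-e^{-p})+e^{-p}\pi_j-\pi_i\Big)=\frac{\beta_{ij}}2.\qedhere
\]
\end{proof}

\subsection{Optimal Convergence Rates}\label{S:OPTIMAL}

\begin{proof}[Proof of Theorem~\ref{T:ALL} and Corollary~\ref{C:WINDOW}]
We proceed in four steps.

\step1 We prove (i). Existence, uniqueness, monotonicity, and convexity follow from Proposition~\ref{P:WP} and Lemma~\ref{L:DISS}. The bound on $H$ follows from \eqref{E:PQUAD} and \eqref{E:GLOBAL} with $s=\sigma=-\frac12$. The limit as $t\to\infty$ follows from \eqref{E:GLOBAL} and Lemma~\ref{L:SMOOTH}. The bounds \eqref{E:THETA} with $\theta=Ca_0^2$ follow from \eqref{E:ROUGH}, because $\LL\GS0$. If $\hat h_0$ is supported close to the unit sphere and the amplitude is small, then \eqref{E:ROUGH} shows that $|J|/m^2$ is as small as we like. So no fixed $\theta<0$ is possible.

\step2 Let $\delta_0$ be small. For the upper bounds we may assume that $J>0$. Then \eqref{E:ROUGH} and \eqref{E:LOSS} give $\rho_0\LS m/2$, so that
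\[
  m\lesssim\|g_0\|_0\lesssim\|h_0\|_{1+d/2}\LS\delta_0.
\]
Since $\sigma\LS\frac32\LS1+\frac d2$, also $\|h_0\|_{3/2}\lesssim\delta_0$. Thus Proposition~\ref{P:EXP} applies with $\delta=C\delta_0$, and
\begin{equation}\label{E:KEY}
  0<J\LS-\tfrac12\LL(h_0)+C\lambda^4\LS-cy^2+C\lambda^4.
\end{equation}
We now use \eqref{E:ST}. For $d\GS3$ the right-hand side is at most $-(c-C\delta_0^2)y^2\LS0$. This contradiction proves (iii). For $d=2$ we obtain
\[
  J\LS-cy^2+Cm^{5/2}y^{3/2}\lesssim m^{10}\lesssim\delta_0^8P_i(h_0),
\]
which is the upper bound in (ii).

\step3 For the lower bound in (ii), fix $\varphi\neq0$ with $\hat\varphi\in C_c^\infty(\R^2)$. For small $\mu,\nu>0$ let
\[
  h_0=g_0=\RE(Be^{ix_1}),\qquad B(x)\coloneqq\mu\nu^{3/4}\varphi(\nu x_1,\nu^{1/2}x_2).
\]
Then $m\sim\delta_0\sim\mu$, and $||\xi|-1|\lesssim\nu$ on the support of $\hat h_0$. Hence
\begin{gather*}
  \LL(h_0)\lesssim\mu^2\nu^2,\qquad\lambda^4\lesssim\mu^4\nu^{3/2}\sim\|B\|_{L^4}^4,\\
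  \|B\|_A^2\|B\|_0\|\nabla B\|_0\lesssim\mu^4\nu^2.
\end{gather*}
Since $\beta_{ij}>0$, Proposition~\ref{P:EXP} and Lemma~\ref{L:PACKET} give $J\GS c\mu^4\nu^{3/2}-C\mu^2\nu^2$. Taking $\nu$ to be a small fixed multiple of $\mu^4$ yields $J\gtrsim\mu^{10}\sim\delta_0^8P_i(h_0)$.

\step4 Let $d\LS2$ and $J>0$. By \eqref{E:KEY}, \eqref{E:ST}, and $y^2\lesssim\LL(h_0)$, we have $\LL(h_0)\lesssim m^{4d+2}\lesssim\delta_0^{4d}m^2$. Now undo the scaling and apply Chebyshev's inequality. If the bound with $\theta=0$ fails at time $t$, then more than half of the mass of $|\xi|^{2\sigma}|\hat h_0|^2\,d\xi$ lies in the shell
\[
  \big|(4t/p)^{1/3}|\xi|-1\big|\LS C\delta_0^{2d}.
\]
Any two such shells intersect. So the ratio of any two such times is at most $1+C\delta_0^{2d}$, which proves the corollary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:PLANE}, except for \eqref{E:H}]
By Lemma~\ref{L:DATA}, Theorem~\ref{T:ALL}(i) applies and $\delta_0\lesssim\epsilon_0$. This gives existence, uniqueness, convexity, and $\epsilon(t)\LS\epsilon_0$. We write $\beta\coloneqq\beta_{ij}$.

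\step1 Suppose that the hypothesis of Proposition~\ref{P:EXP} holds. Since $d=1$, the set $\BB$ consists of two intervals, and $g_0=\RE(Be^{ix})$ with $\hat B(\eta)\coloneqq2\hat g_0(1+\eta)$ for $|\eta|\LS\frac14$. By Taylor expansion,
\[
  \big(1-\chi(1+\eta)\big)(1+\eta)^{2\sigma}=\tfrac{9p}2\,\eta^2\vartheta(\eta)^2,
\]
where $\vartheta$ is smooth and positive on $[-\frac14,\frac14]$ and $\vartheta(0)=1$. Define $\tilde B$ to have Fourier transform $\vartheta\hat B$, and let $\tilde y\coloneqq\|\tilde B'\|_0\sim y$. Then
\[
  \LL(g_0)=\tfrac{9p}4\tilde y^2,\qquad\|B-\tilde B\|_0\lesssim\tilde y,\qquad\|B\|_A^2+\|\tilde B\|_A^2\lesssim m\tilde y.
\]
Both the error in Lemma~\ref{L:PACKET} and the difference $\|B\|_{L^4}^4-\|\tilde B\|_{L^4}^4$ are therefore $O(m^2\tilde y^2)$. By \eqref{E:ST}, $\delta^2\lambda^4\lesssim\delta^4m\tilde y\LS\delta^2\tilde y^2+\delta^6m^2$. Thus \eqref{E:UPPER} gives
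\begin{equation}\label{E:ENVELOPE}
  J\LS-\tfrac{9p}4\tilde y^2+\tfrac\beta2\|\tilde B\|_{L^4}^4+O\big(\delta^2\tilde y^2+\delta^6m^2\big).
\end{equation}
If $r_0=0$, then this holds with equality, by \eqref{E:EXP}.

\step2 For the upper bound we may again assume that $J>0$. As in Step~2 of the previous proof, we can then take $\delta=C\epsilon_0$. For $s\in\{\sigma,1,\frac52\}$ we have
\begin{equation}\label{E:MASS}
  \|\tilde B\|_0=\sqrt2\|g_0\|_s+O(\tilde y).
\end{equation}
Let $\mu$ be the smallest of the numbers $\sqrt2\|g_0\|_s$. Since $\mu,\tilde y\lesssim\epsilon_0$, we get $\|\tilde B\|_0^3\LS\mu^3+C\epsilon_0^2\tilde y$. Insert \eqref{E:NAGY} into \eqref{E:ENVELOPE} and maximize over $\tilde y$:
\begin{align*}
  J&\LS-\Big(\frac{9p}4-C\epsilon_0^2\Big)\tilde y^2+\frac{\beta\mu^3}{2\sqrt3}\,\tilde y+C\epsilon_0^6m^2\\
  &\LS(1+C\epsilon_0^2)\frac{\beta^2\mu^6}{108p}+C\epsilon_0^6m^2.
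\end{align*}
By \eqref{E:PQUAD},
\[
  \mu^6\LS8m^2\|h_0\|_1^{8/3}\|h_0\|_{5/2}^{4/3}\LS(1+C\epsilon_0^2)\,2^{11/3}\epsilon_0^4P_i(h_0).
\]
Hence $J\LS(\gamma_{ij}\epsilon_0^4+C\epsilon_0^6)P_i(h_0)$, which proves \eqref{E:01}--\eqref{E:02}.

\step3 For the lower bound, let $\mu>0$ be small and $\nu\coloneqq\beta\mu^2/(9p)$. Choose $h_0=g_0$ such that $\tilde B$ is the part of
\[
  \mu\sqrt{\nu/2}\,\sech(\nu x)
\]
with frequencies in $[-\frac14,\frac14]$. Up to errors $O(e^{-c/\nu})$,
\[
  \|\tilde B\|_0^2=\mu^2,\qquad\tilde y^2=\tfrac13\mu^2\nu^2,\qquad\|\tilde B\|_{L^4}^4=\tfrac13\mu^4\nu.
\]
Equality in \eqref{E:ENVELOPE}, with $\delta=C\mu$, gives $J=\beta^2\mu^6/(108p)+O(\mu^8)$. By \eqref{E:MASS} and \eqref{E:PQUAD}, $P_l(h_0)=\frac12\mu^2+O(\mu^4)$ for every $l$. Hence $\epsilon_0^4=2^{-8/3}\mu^4+O(\mu^6)$, and
\[
  J=\big(\gamma_{ij}\epsilon_0^4+O(\epsilon_0^6)\big)P_i(h_0).
\]
Since $\epsilon_0\sim\mu$ depends continuously on $\mu$, it takes every small positive value.
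\end{proof}

\begin{remark}
The examples above have $a_0\lesssim\mu^2$ for $n=2$ and $a_0\lesssim\mu^4$ for $n=3$. In these dimensions, the error $Ca_0^2$ in \eqref{E:THETA} given by Theorem~\ref{T:ALL}(i) is therefore also of optimal order.
\end{remark}

\subsection{Distance Not Monotone}\label{S:DIST}

In this subsection $n=2$ and $M\coloneqq\|h\|_A$.

\begin{lemma}\label{L:HDOT}
For a.e.\ $t$,
\[
  \Big|\dot H+2\|h\|_1^2-2\int h^2h_{xx}^2\,dx\Big|\lesssim a\big(\|h\|_1^2+M^2\|h\|_2^2\big).
\]
\end{lemma}

\begin{proof}
We have $\dot H=2\langle h,\kappa\rangle-\frac12\langle h,\dot Rh\rangle$, and the first term is $-(2+O(a^2))\|h\|_1^2$. By \eqref{E:RDOT},
\begin{align*}
  |\langle h,\dot R^{(k)}h\rangle|&\LS C^k\|v\|_{-1}\|u^{k-1}(h^\sharp)^2\|_1\\
  &\LS C^ka^{k-2}\|v\|_{-1}\big(M^2\|h\|_2+aM\|h\|_1\big).
\end{align*}
Also $\|v+2\Lambda^3h\|_{-1}=\|G\|_0\lesssim a^2\|h\|_2$. Up to the claimed error, we may thus keep only $k=2$ and replace $v$ by $-2\Lambda^3h$. This leaves the quartic form with symbol $2|\xi_2|^3\mathsf r_2$, while $2\int h^2h_{xx}^2\,dx$ has symbol $2\xi_1^2\xi_2^2$. Put $\varsigma\coloneqq|\eta|+|\zeta|$. By \eqref{E:R2} and $\xi_1+\xi_2+\eta=\zeta$,
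\[
  |\mathsf r_2|\LS|\xi_1|,\qquad\big|\mathsf r_2-|\xi_1|\big|\LS\varsigma,\qquad\big||\xi_2|-|\xi_1|\big|\LS\varsigma.
\]
The two symbols therefore differ by at most $4\xi_2^2|\xi_1|\varsigma$, and the two forms by at most $CaM\|h\|_1\|h\|_2$.
\end{proof}

\begin{proof}[Proof of \eqref{E:H}]
By interpolation, $M^2\lesssim H^{1/3}E^{2/3}$ and $\|h\|_2^2\lesssim E^{1/3}D^{2/3}$. Lemma~\ref{L:HDOT}, Young's inequality, and Lemma~\ref{L:DISS} give
\[
  \dot H\LS-E+CE(HD^2)^{1/3}\LS CHED^2\LS-CD_0HE\dot E.
\]
By Gronwall's lemma, $H(t)\LS H_0\exp(CE_0^2D_0)=H_0\exp(C\epsilon_0^6)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:NONMON}]
We place a small ripple on top of a wide hill. Fix real functions $\varphi,f_0\neq0$ with Fourier transforms in $C_c^\infty(\R\setminus\{0\})$, such that $\varphi(0)=1$ and $\hat f_0$ is supported in $\{|\xi|\GS2\}$. Let $f(t)\coloneqq e^{-2t\Lambda^3}f_0$. After multiplying $f_0$ by a large constant, we have
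\[
  c_0\coloneqq2\int_0^1\big(\|f\|_2^2-\|f\|_1^2\big)\,dt-2\|\varphi\|_1^2>0.
\]
For large $L$, let $h_0(x)\coloneqq\varphi(x/L)+L^{-1/2}f_0(x)$. Then
\[
  a_0\lesssim L^{-1/2},\qquad E_0\sim D_0\sim L^{-1},\qquad H_0\sim L^2,\qquad\epsilon_0^6\sim L^{-3}.
\]
By \eqref{E:GLOBAL} with $\sigma=1$, for $0<t\LS1$ we have
\[
  \|w\|_A+\|w\|_1+t^{1/3}\|w\|_2\lesssim L^{-3/2}.
\]
Hence, as $L\to\infty$, the quantity $M$ stays bounded and $h\to1$ locally uniformly on $[0,1]\times\R$. Moreover, $L^{1/2}h_{xx}\to f_{xx}$ in $L^2((0,1)\times\R)$, and
\[
  L\int_0^1\|h\|_1^2\,dt\to\|\varphi\|_1^2+\int_0^1\|f\|_1^2\,dt.
\]
Lemma~\ref{L:HDOT} now gives $L(H(1)-H_0)\to c_0$. Thus $H(1)/H_0-1\sim L^{-3}\sim\epsilon_0^6$.
\end{proof}

\appendix

\section{Additional Proofs}\label{A:PROOF}

\begin{proof}[Proof of Lemma~\ref{L:DATA}]
Let $\phi\coloneqq h'/\sqrt{1+h'^2}$, so that $\kappa=\phi'$. Since $|h'|\LS1$,
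\[
  H\sim\|h\|_{-1/2}^2,\qquad E\sim\|h\|_1^2\sim\|\phi\|_0^2,\qquad D\sim\|\phi\|_{3/2}^2.
\]
Hence $\|\phi\|_A\lesssim\|\phi\|_0^{2/3}\|\phi\|_{3/2}^{1/3}\lesssim\epsilon$. Expanding $h'=\phi(1-\phi^2)^{-1/2}$ in a power series gives $a(h)\lesssim\epsilon$ and $\|h\|_{5/2}\sim\|\phi\|_{3/2}$. Finally, $\|h\|_{3/2}\LS\|h\|_1^{2/3}\|h\|_{5/2}^{1/3}\lesssim\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:WP}]
We proceed in three steps.

\step1 Consider the functions whose Fourier transform is continuous in $t$ for a.e.\ $\xi$, with the norm
\[
  \|h\|_Y\coloneqq\int|\xi|\sup_{t\GS0}|\hat h(t,\xi)|\,d\xi+\int_0^\infty\|\Lambda^4h\|_A\,dt.
\]
The right-hand side of \eqref{E:DUHAMEL} has $Y$-norm at most $\frac32(a_0+\int_0^\infty\|\Lambda^2G(h)\|_A\,dt)$. By \eqref{E:F1} and \eqref{E:F2} with $s=2$, it maps the ball of radius $2a_0$ into itself, with Lipschitz constant $Ca_0^2$. Let $h$ be the fixed point. Then $\nabla h\in C([0,\infty);A)$ by dominated convergence. Integrating $\partial_t|\hat h|+2|\xi|^3|\hat h|\LS|\xi||\hat G|$ against $|\xi|$ and using $\|\Lambda^2G\|_A\LS\|\Lambda^4h\|_A$ shows that $a$ is nonincreasing.

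For $s\in\{\frac12,\frac52\}$, the linear energy estimate bounds the norm of the right-hand side of \eqref{E:DUHAMEL} in $L^\infty\dot H^s\cap L^2\dot H^{s+3/2}$ by
\[
  C\big(\|h_0\|_s+\|G(h)\|_{L^2\dot H^{s-1/2}}\big)\LS C\|h_0\|_s+Ca_0^2\|h\|_{L^2\dot H^{s+3/2}}.
\]
So the Picard iterates are bounded in this space, and by Fatou's lemma $h$ belongs to it. The linear theory then gives $h\in C([0,\infty);\dot H^s)$. Since $\|\partial_th\|_{-1/2}\lesssim\|h\|_{5/2}$ by \eqref{E:EQ}, $h$ is a solution and is continuous in $X$.

\step2 Let $h+r$ be another solution that agrees with $h$ at some time. By continuity, $a(h+r)$ is small for a short time afterwards, so $h+r$ solves \eqref{E:EQ} there. From \eqref{E:F2} with $s=0$,
\[
  \tfrac12\tfrac d{dt}\|r\|_{1/2}^2+2\|r\|_2^2\LS\|r\|_2^2+C\|r\|_2\|r\|_1\|\Lambda^2h\|_A.
\]
We use $\|r\|_1\LS\|r\|_{1/2}^{2/3}\|r\|_2^{1/3}$ and Young's inequality to get
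\[
  \tfrac d{dt}\|r\|_{1/2}^2\lesssim\|\Lambda^2h\|_A^3\|r\|_{1/2}^2.
\]
Since $\|\Lambda^2h\|_A^3\LS a_0^2\|\Lambda^4h\|_A$ is integrable in time, $r=0$ on this interval. Continuation gives uniqueness.

\step3 For a.e.\ $t_0>0$ we have $h(t_0)\in\dot H^4$. We repeat Step~1 from $t_0$, including $s=4$, and find by uniqueness that $h\in L^2((t_0,\infty);\dot H^{11/2})$. Equation \eqref{E:EQ} and Lemma~\ref{L:TAME} then give $\partial_th\in L^2((t_0,\infty);\dot H^{5/2})$ and $\nabla\partial_th\in L^1((0,\infty);A)$. Hence $h\in W^{1,1}_{\rm loc}((0,\infty);X)$.
\end{proof}

\end{document}
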